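\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\inj{\hookrightarrow}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The \'etale envelope via its diagonal]{The \'etale envelope of an
unramified morphism via its diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Rydh's theorem that an unramified
morphism of algebraic stacks is canonically a closed immersion followed by an
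\'etale morphism. The point is that the diagonal of this \'etale envelope is
locally an open part of the envelope of a representable morphism.
\end{abstract}

\maketitle

\section{Introduction}

By the Jacobian criterion, an unramified morphism of schemes is locally a closed
immersion followed by an \'etale morphism. Rydh~\cite[Thm.~1.2]{Ryd} showed that
such a factorization exists globally, even for algebraic stacks, and that it
becomes canonical once the complement of the closed immersion is prescribed. We
give a shorter proof of his theorem. It uses no limit arguments, no henselian
rings and no theory of constructible sheaves. There are no noetherian or
separation hypotheses.

\begin{theorem}[Rydh]\label{T:main}
Every unramified morphism $f\colon X\to Y$ of algebraic stacks is the
composition of a closed immersion $i=i_f\colon X\inj E_{X/Y}$ and an \'etale
morphism $e=e_f\colon E_{X/Y}\to Y$, where $e$ has a section $j=j_f$ which is an
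open immersion onto the complement of $i(X)$. Moreover:
\begin{enumerate}
\item Given a second triple $(e'\colon E'\to Y,i',j')$ with these properties,
there is a $Y$-isomorphism $\varphi\colon E'\to E_{X/Y}$ with $\varphi i'=i$ and
$\varphi j'=j$. It is unique up to unique $2$-isomorphism.
\item The formation of $(e,i,j)$ commutes with every base change $Y'\to Y$.
\item $e$ is an isomorphism exactly when $X$ is empty.
\item $e$ is separated exactly when $f$ is a nil-immersion followed by a
separated \'etale morphism. For reduced $Y$, this means that $f$ is separated
and \'etale.
\item Each of the properties ``universally closed'', ``quasi-compact'' and
``representable'' holds for $e$ exactly when it holds for $f$. Thus $e$ has all
three when $f$ is finite.
\item $e$ is quasi-separated exactly when $f$ is quasi-separated and locally of
constructible finite type, and $e$ is finitely presented exactly when $f$ is of
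constructible finite type.
\item $e$ is a local isomorphism exactly when $f$ is a local immersion.
\item An \'etale morphism $g\colon V\to X$ extends uniquely to an \'etale
$Y$-morphism $g_*\colon E_{V/Y}\to E_{X/Y}$ along which $i_f$ and $j_f$ pull
back to $i_{fg}$ and $j_{fg}$. The properties ``surjective'', ``representable''
and ``open immersion'' pass from $g$ to $g_*$.
\item A closed immersion $g\colon V\inj X$ induces a natural surjection
$g^*\colon E_{X/Y}\to E_{V/Y}$ with $g^*i_fg=i_{fg}$ and $g^*j_f=j_{fg}$. It is
an isomorphism exactly when $g$ is a nil-immersion. When $g$ is also an open
immersion, $g^*g_*$ is the identity.
\end{enumerate}
\end{theorem}

The stack $E_{X/Y}$ is called the \emph{\'etale envelope} of $f$. A
nil-immersion is a surjective closed immersion. As usual, an equality of
morphisms of stacks stands for a specified $2$-isomorphism, here always over
$Y$, which is part of the data in uniqueness statements.

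\begin{remark}
Only (iv) differs from the statement in~\cite{Ryd}. There it is asserted, for
arbitrary $Y$, that $e$ is separated only if $f$ is \'etale. This fails for
non-reduced $Y$, by Example~\ref{E:nil}, and (iv) is the corrected form.
\end{remark}

The proof rests on one observation. If $W$ is open in each of two closed
subschemes $W_1$ and $W_2$ of $T$, then $W_1=W=W_2$ is an open condition on $T$.
We use it twice. For representable $f$, it says that the diagonal of $e$ is an
open immersion. For general $f$, it says that the pull-back of this diagonal to
a scheme is open in the envelope of a \emph{representable} morphism. So the
diagonal is always representable and \'etale. The local factorizations of $f$
then form an \'etale presentation of $E_{X/Y}$, since surjectivity is all that
remains to be checked.

Section~\ref{S:examples} contains three examples. The envelope is defined in
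Section~\ref{S:repr}, where we show that it is algebraic and \'etale for
representable $f$. In Section~\ref{S:general} we remove this hypothesis and
deduce (i)--(ix). Appendix~\ref{A:stacks} fixes the terminology and lists the
standard facts (A1)--(A5) that we use.

The functor that we represent is that of~\cite[\S\S3--4]{Ryd}. So are the
formulas for $g_*$ and $g^*$, and our deduction of (i)--(ix) largely follows
that paper. The simplification is in the existence proof. For representable $f$,
Rydh proves that the functor commutes with limits, by means of two approximation
results for algebraic spaces. He then computes it over strictly henselian rings
and invokes the representability of locally constructible sheaves. For general
$f$, he shows that $g_*$ is representable and \'etale when $g$ is so, by pushing
forward along closed immersions and applying the proper base change theorem. He
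also remarks, without details, that this second method and the local
factorizations of $f$ would give a presentation in the representable case. None
of these results is needed once the diagonal is treated first.

Some ingredients have other precedents. For proper morphisms that are \'etale on
their image, Musta\c{t}\v{a} and Musta\c{t}\v{a}~\cite[\S1.1]{MM} construct a
related stack by deleting closed subsets from an \'etale groupoid; compare
Remark~\ref{R:explicit}. The Stacks Project~\cite[More on Groupoids in Spaces,
``The finite part of a morphism'']{SP} represents a similar functor, for
separated morphisms of algebraic spaces, and there too one shows that the
diagonal is open. The local factorization is~\cite[Cor.~18.4.7]{EGAIV}. We
recall its well-known proof by the Jacobian criterion, cf.~\cite[Lem.~4.1]{Kre}.

\section{Examples}\label{S:examples}

In each example the envelope is recognized by Theorem~\ref{T:main}~(i).

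\begin{example}\label{E:nil}
If $f$ is a nil-immersion $X\inj X_1$ followed by an \'etale morphism
$X_1\to Y$, then $E_{X/Y}=X_1\amalg Y$. For instance, let $X=\Spec k$ and
$Y=\Spec k[\epsilon]/(\epsilon^2)$. Then $E_{X/Y}=Y\amalg Y$ is separated over
$Y$, although $f$ is not \'etale.
\end{example}

\begin{example}
Let $Z$ be a closed subscheme of a scheme $Y$ and let $X$ be the disjoint union
of $n$ copies of $Z$. Then $E_{X/Y}$ consists of $n+1$ copies of $Y$, identified
over $Y\setminus Z$.
\end{example}

\begin{example}
With $Z\subseteq Y$ as before, let $X=Z\times B(\mathbb{Z}/2)$. Two copies of
$Y$, identified over $Y\setminus Z$, form an \'etale group scheme $H$ over $Y$.
The envelope is obtained by gluing $BH$ to $Y$ along $Y\setminus Z$. The
stabilizer $H$ is the complement of $j(Z)$ in the envelope of
$Z\times_X Z=Z\amalg Z\to Y$. Lemma~\ref{L:key} is the general form of this
fact.
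\end{example}

\section{The representable case}\label{S:repr}

Let $f\colon X\to Y$ be an unramified morphism of algebraic stacks. We do not
assume that $f$ is representable until Proposition~\ref{P:repr}. We write
$X_T=X\times_Y T$.

\begin{definition}
Let $T$ be an algebraic stack over $Y$. A \emph{sheet} of $f$ over $T$ is a pair
$(W,p)$, where $W\subseteq T$ is a closed substack and $p\colon W\to X$ is a
$Y$-morphism such that the induced morphism $W\to X_T$ is \'etale. An
isomorphism $(W_1,p_1)\to(W_2,p_2)$ consists of an equality $W_1=W_2$ and a
$2$-isomorphism $p_1\cong p_2$ over $Y$. We let $e\colon E=E_{X/Y}\to Y$ be the
fibered category of sheets over $Y$-schemes.
\end{definition}

Closed substacks, morphisms to $X$ and \'etaleness are smooth-local on $T$.
Hence $E$ is a stack, and for every algebraic stack $T$ over $Y$, the
$Y$-morphisms $T\to E$ are the sheets over $T$. By definition, $E$ commutes with
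base change on $Y$. If $T\to Y$ is \'etale, then so is $X_T\to X$. In that case
$(W,p)$ is a sheet if and only if $p$ is \'etale, by (A1).

For any $Y$-morphism $p\colon T\to X$, the section $T\to X_T$ is a pull-back of
$\Delta_f$ and thus \'etale. So $p\mapsto(T,p)$ defines a $Y$-morphism
$i\colon X\to E$. The empty sheet defines a section $j\colon Y\to E$.

\begin{lemma}\label{L:strata}
The pull-backs of $i$ and $j$ along a sheet $(W,p)\colon T\to E$ are $W$ and
$T\setminus W$. Thus $i$ is a closed immersion and $j$ is the complementary open
immersion.
\end{lemma}
\begin{proof}
The morphisms $i$ and $j$ identify $X$ and $Y$ with the full substacks of sheets
with $W=T$ and $W=\emptyset$, respectively. These conditions hold after a base
change $T'\to T$ precisely when $T'\to T$ factors through $W$, respectively
$T\setminus W$.
\end{proof}

In particular, for every field $k$ we have an equivalence of groupoids
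\begin{equation}\label{E:points}
E(k)=X(k)\amalg Y(k).
\end{equation}

\begin{lemma}\label{L:atlas}
If the diagonal $\Delta_e\colon E\to E\times_Y E$ is representable and \'etale,
then $E$ is algebraic and $e$ is \'etale.
\end{lemma}
\begin{proof}
The conclusion can be checked on a smooth presentation of $Y$, so we assume that
$Y$ is a scheme. By (A3), there is an \'etale cover of $X$ by affine schemes
$\Spec B$, each lying over an affine open $\Spec A\subseteq Y$. Write
$B=A[t_1,\dots,t_n]/J$. As $\Omega_{B/A}=0$, for each point of $\Spec B$ there
are $h_1,\dots,h_n\in J$ whose Jacobian determinant $\delta$ does not vanish at
that point. Then $\Spec B_\delta$ is closed in the \'etale $Y$-scheme
$\Spec A[t_1,\dots,t_n]_\delta/(h_1,\dots,h_n)$. Let $U$ be the disjoint union
of all these \'etale $Y$-schemes and a copy of $Y$, and let $Z\subseteq U$ be
the disjoint union of the $\Spec B_\delta$.

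The morphism $Z\to X$ is \'etale, so it is a sheet $u\colon U\to E$. The
morphism $u$ is the composition $U\to U\times_Y E\to E$ of a pull-back of
$\Delta_e$ and a pull-back of $U\to Y$. It is therefore representable and
\'etale. It is surjective by~\eqref{E:points}, because $Z\to X$ and
$U\setminus Z\to Y$ are surjective. Thus $E$ has an \'etale presentation by an
\'etale $Y$-scheme.
\end{proof}

\begin{notation}\label{N:isom}
Let $(W_1,p_1)$ and $(W_2,p_2)$ be sheets over a $Y$-scheme $T$. Let $I\to T$ be
the sheaf of isomorphisms between them, that is, the pull-back of $\Delta_e$
along $T\to E\times_Y E$. Put
\[
P=W_1\times_{X_T}W_2.
\]
This is an algebraic space. It is \'etale over both $W_1$ and $W_2$, and hence
unramified over $T$. We denote base change to a $T$-scheme $T'$ by a prime. If
$W_1'=W_2'$, then a $2$-isomorphism $p_1'\cong p_2'$ over $Y$ is the same as a
section of $P'\to W_1'$, by the definition of the fiber product. Hence
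\begin{equation}\label{E:isom}
I(T')=\begin{cases}
\{\text{sections of }P'\to W_1'\} & \text{if }W_1'=W_2',\\
\emptyset & \text{otherwise.}
\end{cases}
\end{equation}
\end{notation}

\begin{lemma}\label{L:open}
Let $W_1$ and $W_2$ be closed subschemes of a scheme $T$, and let $W$ be a
subscheme of $T$ which is an open subscheme of both. Then the condition
$W_1'=W'=W_2'$ on $T$-schemes $T'$ is represented by an open subscheme of $T$.
\end{lemma}
\begin{proof}
The condition says that the image of $T'$ avoids $W_1\setminus W$ and
$W_2\setminus W$. These sets are closed in $T$.
\end{proof}

\begin{proposition}\label{P:repr}
If $f$ is representable, then $e$ is representable and \'etale.
\end{proposition}
\begin{proof}
In Notation~\ref{N:isom}, the stack $X_T$ is now an algebraic space. So $W_1$
and $W_2$ map to $X_T$ by \'etale monomorphisms, which are open immersions by
(A2). Hence $P$ is open in both $W_1$ and $W_2$. By~\eqref{E:isom}, the set
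$I(T')$ has one element if $W_1'=P'=W_2'$ and is empty otherwise. Thus
$\Delta_e$ is an open immersion by Lemma~\ref{L:open}. We conclude by
Lemma~\ref{L:atlas} and (A4).
\end{proof}

\begin{remark}\label{R:explicit}
Let $Y$ be a scheme, let $X$ be an algebraic space and let $Z\subseteq U$ be as
in the proof of Lemma~\ref{L:atlas}. Taking $T=U\times_Y U$ above, we find that
$E=U/R$, where $R\subseteq U\times_Y U$ is the open subscheme with underlying
set
\[
(Z\times_X Z)\;\cup\;\bigl((U\setminus Z)\times_Y(U\setminus Z)\bigr).
\]
\end{remark}

\section{The general case}\label{S:general}

Now $f\colon X\to Y$ is again an arbitrary unramified morphism.

\begin{lemma}\label{L:key}
In Notation~\ref{N:isom}, there is an open immersion $I\to E_{P/T}$ over $T$.
\end{lemma}
\begin{proof}
An element of $E_{P/T}(T')$ is a closed subscheme $W\subseteq T'$ with an
\'etale $T'$-morphism $s\colon W\to P'$. Every section of the \'etale morphism
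$P'\to W_1'$ is \'etale. So~\eqref{E:isom} identifies $I$ with the subfunctor of
$E_{P/T}$ defined by the condition $W_1'=W=W_2'$.

For an arbitrary element $(W,s)$ and $m=1,2$, the composition
$W\to P'\to W_m'$ is \'etale. It is also a monomorphism, since $W\to T'$ is one.
Thus $W$ is open in both $W_1'$ and $W_2'$, and the condition is open by
Lemma~\ref{L:open}.
\end{proof}

\begin{proposition}\label{P:general}
The stack $E$ is algebraic and $e$ is \'etale.
\end{proposition}
\begin{proof}
By Proposition~\ref{P:repr}, $E_{P/T}$ is an algebraic space which is \'etale
over $T$. By Lemma~\ref{L:key}, so is $I$. Hence Lemma~\ref{L:atlas} applies.
\end{proof}

This completes the construction. Parts (i), (vii) and (viii) of the theorem will
all follow from the next lemma.

\begin{lemma}\label{L:extend}
Let $U\to Y$ be an \'etale morphism of algebraic stacks, let $Z\subseteq U$ be a
closed substack and let $g\colon Z\to X$ be an \'etale $Y$-morphism. Up to
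unique $2$-isomorphism, there is exactly one $Y$-morphism $\varphi\colon U\to E$
with $\varphi|_Z=ig$ which maps $U\setminus Z$ into $j(Y)$. It is \'etale, and
$i$ and $j$ pull back along it to $Z$ and $U\setminus Z$.
\end{lemma}
\begin{proof}
The sheet $(Z,g)$ has all these properties, by Lemma~\ref{L:strata} and (A1).
Any other solution is a sheet $(W,p)$ such that $Z\subseteq W$ and $|Z|=|W|$,
together with a $2$-isomorphism $\alpha\colon p|_Z\cong g$. As $p$ and $g$ are
\'etale, so is the nil-immersion $Z\inj W$. Thus $Z=W$ by (A2), and $\alpha$ is
the unique isomorphism between the two solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Existence is Lemma~\ref{L:strata} and Proposition~\ref{P:general}, and (ii)
holds by construction. Part (iii) follows since $e$ is an isomorphism if and
only if its section $j$ is. Below, $k$ ranges over algebraically closed fields
and we use~\eqref{E:points} freely.

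(i) Apply Lemma~\ref{L:extend} to $X\subseteq E'$ and $\id_X$. The equality
$\varphi j'=j$ holds in a unique way, as the empty sheet has no non-trivial
automorphisms. Since also $E'(k)=X(k)\amalg Y(k)$, the \'etale morphism
$\varphi$ is an isomorphism by Lemma~\ref{L:points}.

(iv) The section $j$ is a pull-back of $\Delta_e$. If $e$ is separated, then
$j(Y)$ is therefore closed and $E=X_1\amalg Y$. Here $X\inj X_1$ is a
nil-immersion and $X_1\to Y$ is separated and \'etale. Conversely, such a
factorization of $f$ gives $E=X_1\amalg Y$ by (i). If $Y$ is reduced, then so is
$X_1$, and $X=X_1$.

(v) The three properties pass from $e$ to $f$ because $i$ is a closed immersion.
The first two pass from $f$ to $e$ because $X\amalg Y\to E$ is surjective. If
$f$ is representable, then $E(k)\to Y(k)$ is faithful, so $e$ is representable
by Lemma~\ref{L:points}.

(vi) We claim that $j$ is quasi-compact if and only if $f$ is locally of
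constructible finite type. If $j$ is quasi-compact, then the pull-back of $i$ to
any affine scheme is a nil-immersion followed by a finitely presented closed
immersion. By (A5), every base change of $i$ and of $e$, and hence of $f$, then
preserves ind-constructible sets. Conversely, suppose that $f$ is locally of
constructible finite type. The morphism $(\id,i)\colon X\to X\times_Y E$ is
\'etale, so its image is open. The base change $X\times_Y E\to E$ of $f$ maps
this image onto $i(X)$. So $i(X)$ is ind-constructible and $j$ is quasi-compact
by (A5).

If $e$ is quasi-separated, then so is $f=ei$, and the section $j$ is
quasi-compact. Conversely, let $f$ be quasi-separated and $j$ quasi-compact.
Then $\pi\colon X\amalg Y\to E$ is a quasi-compact surjective monomorphism. The
pull-back of $\Delta_e$ along $\pi\times_Y\pi$ is the diagonal of
$X\amalg Y\to Y$, which is quasi-compact and quasi-separated. Both properties
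descend along quasi-compact surjections, so $e$ is quasi-separated. With the
claim, this gives the first assertion. The second follows from the first
and~(v).

(viii) Apply Lemma~\ref{L:extend} to $V\subseteq E_{V/Y}$ and $g$. The resulting
morphism is $g_*(W,p)=(W,gp)$. On $k$-points it is
$g\amalg\id\colon V(k)\amalg Y(k)\to X(k)\amalg Y(k)$. So it is surjective if
$g$ is, and the other two properties follow from Lemma~\ref{L:points}.

(vii) If $e$ is a local isomorphism, then its restriction $f$ to a closed
substack is a local immersion. Conversely, suppose that $X$ is covered by open
substacks $V$, each of which $f$ embeds as a closed substack of an open
$U\subseteq Y$. Lemma~\ref{L:extend} extends $V\subseteq X$ to an \'etale
$Y$-morphism $U\to E$. On $k$-points this is the fully faithful functor
$V(k)\amalg(U\setminus V)(k)\to X(k)\amalg Y(k)$, so it is an open immersion by
Lemma~\ref{L:points}. These open substacks and $j(Y)$ cover $E$, and $e$ is an
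open immersion on each of them.

(ix) Put $g^*(W,p)=(W\times_X V,\mathrm{pr}_2)$. This is a sheet of $fg$, since
$W\times_X V$ is closed in $W$ and $W\times_X V\to V_T$ is a pull-back of
$W\to X_T$. The three identities are immediate from $V\times_X V=V$. The
morphism $g^*$ is \'etale by (A1). On $k$-points it is the identity on
$V(k)\amalg Y(k)$, and it maps the remaining part $(X\setminus V)(k)$ into
$Y(k)$. So $g^*$ is surjective, and by Lemma~\ref{L:points} it is an isomorphism
if and only if $X\setminus V$ is empty.
\end{proof}

\appendix

\section{Conventions on algebraic stacks}\label{A:stacks}

Algebraic spaces and stacks are as in~\cite{SP}, with no separation conditions,
and ``representable'' means representable by algebraic spaces. As in~\cite{Ryd},
\emph{unramified} means locally of finite type with \'etale diagonal, and
\emph{\'etale} means unramified, flat and locally of finite presentation.
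Neither implies representability. A morphism is \emph{quasi-separated} if its
diagonal is quasi-compact and quasi-separated. It is a \emph{local immersion}
(resp.\ a \emph{local isomorphism}) if it is an immersion (resp.\ an open
immersion) Zariski-locally on the source.

A subset of a scheme is \emph{ind-constructible} if it is locally a union of
constructible sets. For a stack, this is tested on a smooth presentation. A
morphism is \emph{locally of constructible finite type} if it is locally of
finite type and all its base changes map ind-constructible sets to
ind-constructible sets. We drop the word ``locally'' if it is also quasi-compact
and quasi-separated.

We use the following standard facts. The last one is needed only for
Theorem~\ref{T:main}~(vi).
\begin{itemize}
\item[(A1)] Unramified and \'etale morphisms are stable under composition and
base change, smooth-local on the target and \'etale-local on the source. If $ba$
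is \'etale and $b$ is unramified, then $a$ is \'etale, as one sees by factoring
$a$ through its graph.
\item[(A2)] An \'etale monomorphism is an open
immersion~\cite[Thm.~17.9.1]{EGAIV}.
\item[(A3)] An algebraic stack with unramified diagonal has an \'etale
presentation by a scheme; see~\cite[Thm.~8.1]{LMB} and~\cite[Tag 06N3]{SP}.
\item[(A4)] A morphism of algebraic stacks is representable if and only if its
diagonal is a monomorphism~\cite[Morphisms of Algebraic Stacks, ``Higher
diagonals'']{SP}.
\item[(A5)] Open sets are ind-constructible. Morphisms locally of finite
presentation map ind-constructible sets to ind-constructible sets. A closed set
is ind-constructible if and only if the inclusion of its complement is
quasi-compact~\cite[Prop.~7.2.3]{EGAI}.
\end{itemize}

\begin{lemma}\label{L:points}
An \'etale morphism $h\colon S_1\to S_2$ of algebraic stacks is representable
(resp.\ an open immersion, resp.\ an isomorphism) if and only if
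$S_1(k)\to S_2(k)$ is faithful (resp.\ fully faithful, resp.\ an equivalence)
for every algebraically closed field $k$.
\end{lemma}
\begin{proof}
Only sufficiency needs proof. By (A2), a surjective \'etale monomorphism is an
isomorphism. If the functors are faithful, this applies to the diagonal of
$\Delta_h$. Then $\Delta_h$ is a monomorphism and $h$ is representable. If they
are also full, it applies to $\Delta_h$. Then $h$ is a monomorphism and hence an
open immersion. If they are equivalences, it applies to $h$.
\end{proof}

\end{document}
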